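# A short proof of the Finkelberg–Kuznetsov theorem on parabolic sheaves and $\widehat{\mathfrak{gl}}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg and Kuznetsov constructed an action of $\widehat{\mathfrak{gl}}_n$ on the span of the irreducible components of certain spaces of parabolic sheaves on a surface. We give a short, self-contained proof in full generality. The components are found by perturbing one of two commuting matrices. The Serre and Heisenberg relations all follow from one identity for a periodic triangular matrix. The proof also identifies the module as a Verma module.

## 1. The theorem

### The spaces

Fix $n\ge2$ and put $I=\mathbb Z/n$. Kronecker symbols are taken modulo $n$. Let $C$ be a smooth connected projective curve of genus $g$ in a smooth complex surface $S$. Fix a flag of rank $n$ vector bundles
$$\cdots\subset\mathcal E_{p-1}\subset\mathcal E_p\subset\cdots,\qquad \mathcal E_{p-n}=\mathcal E_p(-C),$$
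whose quotients $\mathcal L_p=\mathcal E_p/\mathcal E_{p-1}$ are line bundles on $C$. Since $\deg\mathcal L_{p+n}=\deg\mathcal L_p+C^2$, we may put
$$\lambda_i=2-2g+\deg\mathcal L_{i+1}-\deg\mathcal L_i\quad(i\in I),\qquad \kappa=\sum_{i\in I}\lambda_i=(2-2g)n+C^2 .$$

For $\alpha\in\mathbb N^I$ write $|\alpha|=\sum\alpha_i$. Let $K_\alpha$ be the reduced space of subflags $E=(E_p\subset\mathcal E_p)$ such that $E_{p-n}=E_p(-C)$ and $T_p=\mathcal E_p/E_p$ has length $\alpha_p$ and is supported set-theoretically on $C$. It is closed in a product of Quot schemes. By the *support* of $E$ we mean the union of the supports of the $T_p$.

A *segment* is an interval of integers $\theta=[p,q]$, $p\le q$, taken up to translation by $n$. We abbreviate $[i,i]$ to $i$. Let $M_\theta=\mathbb C[y]/(y^{q-p+1})$, graded by $I$ with $\deg 1=p$ and $\deg y=1$. Write $\dim\theta\in\mathbb N^I$ for its graded dimension and $|\theta|$ for its total dimension. By Jordan normal form, a finite-dimensional $I$-graded space with a nilpotent operator $y$ of degree one is a direct sum $\bigoplus M_{\theta_r}$. The *multisegment* $A=\theta_1+\dots+\theta_m$ is determined by the graded ranks of the powers of $y$.

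For $E\in K_\alpha$ and $P\in C$, a local equation of $C$ identifies the stalks of $T_{p+n}$ and $T_p$ at $P$. This gives the *local module* $V(P)=\bigoplus_{p\in I}(T_p)_P$, with $y$ induced by the inclusions $\mathcal E_p\subset\mathcal E_{p+1}$. For $A=\theta_1+\dots+\theta_m$ of dimension $\alpha$, let $K_A\subset K_\alpha$ consist of the flags supported at $m$ distinct points with local modules $M_{\theta_1},\dots,M_{\theta_m}$.

Let $\mathbf M=\bigoplus_\alpha\mathbf M_\alpha$ be the $\mathbb Q$-vector space with basis the cycles $[A]=[\overline K_A]$. Its graded dual is the polynomial ring $\mathbf N=\mathbb Q[x_\theta]$, with dual basis $x^A=\prod x_{\theta_r}$. A superscript $*$ denotes the transposed operator on $\mathbf N$. We set $x_{[p,p-1]}=1$, and $x_{[p,q]}=0$ for $q<p-1$.

### The operators

The following are the definitions of [FK, §§5, 7].

* $h_i$ acts on $\mathbf M_\alpha$ by the scalar $\lambda_i+2\alpha_i-\alpha_{i-1}-\alpha_{i+1}$.

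* $e_i:\mathbf M_\alpha\to\mathbf M_{\alpha+i}$. The coefficient of $[A']$ in $e_i[A]$ is the number of $E\in\overline K_A$ containing a general $E'\in\overline K_{A'}$.

* $f_i:\mathbf M_{\alpha+i}\to\mathbf M_\alpha$. For general $E\in\overline K_A$ put $Y=\{E'\in K_{\alpha+i}:E'\subset E\}$. Let $\mathbf r:Y\to C$ record the support of $E_i/E'_i$, and let $L$ be the line bundle on $Y$ with fibre $E_i/E_i'$. Put
$$\mathcal F=\operatorname{im}(E_{i+1}\to\mathcal L_{i+1}),\qquad \omega=\mathbf r^*c_1(\mathcal F\otimes\mathcal T_C)-c_1(L),$$
where $\mathcal T_C$ is the tangent bundle. The coefficient of $[A]$ in $f_i[A']$ is the integral of $\omega$ over $Y\cap\overline K_{A'}$ if this set is a curve, and its cardinality if it is finite.

* $a_0=\kappa$. For $k>0$, $a_k^*$ is the derivation $x_{[p,q]}\mapsto x_{[p,q-kn]}$, and $a_{-k}^*$ is multiplication by $\kappa\Phi_k$, where
$$\Phi_k=\sum(-1)^{m+1}x_{\theta_1}\cdots x_{\theta_m}.$$
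The sum is over all ways of cutting the cycle $\mathbb Z/kn$ at $m\ge1$ places. The resulting arcs, read as segments modulo $n$, are $\theta_1,\dots,\theta_m$.

### The Lie algebra

Let $\widehat{\mathfrak{gl}}_n=\mathfrak{gl}_n(\mathbb Q[t^{\pm1}])\oplus\mathbb Q\mathbf c$, with $\mathbf c$ central and
$$[\xi,\eta]=\xi\eta-\eta\xi+\operatorname{Res}\operatorname{tr}(\dot\xi\eta)\,\mathbf c,\qquad \dot\xi=d\xi/dt. \tag{1}$$
We identify $\xi(t)$ with the periodic $\mathbb Z\times\mathbb Z$ matrix given by
$$\xi_{p+n,q+n}=\xi_{pq},\qquad \xi(t)_{pq}=\sum_k\xi_{p,q+kn}t^k\quad(1\le p,q\le n).$$
The words "triangular" and "diagonal" refer to this infinite matrix.

The Chevalley generators $\mathbf E_i$ and $\mathbf F_i$ have ones in the positions $(p,p+1)$ and $(p+1,p)$ respectively, for $p\equiv i$, and zeros elsewhere. We have
$$\mathbf H_i=[\mathbf E_i,\mathbf F_i]=H_i+\delta_{i,0}\mathbf c,\qquad H_i=\operatorname{diag}(\delta_{p,i}-\delta_{p,i+1}).$$
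The $\mathbf H_i$ and the identity matrix $1$ form a basis of (diagonal matrices) $\oplus\,\mathbb Q\mathbf c$. Define a weight $\lambda$ by $\lambda(\mathbf H_i)=\lambda_i$ and $\lambda(1)=\kappa$. Since $\sum\mathbf H_i=\mathbf c$, we have $\lambda(\mathbf c)=\kappa$.

**Theorem.**

**(a)** *$K_\alpha$ has pure dimension $|\alpha|$. Its irreducible components are the $\overline K_A$, one for each multisegment $A$ of dimension $\alpha$.*

**(b)** *There is an action of $\widehat{\mathfrak{gl}}_n$ on $\mathbf M$ in which*
$$\mathbf E_i\mapsto-e_i,\qquad \mathbf F_i\mapsto f_i,\qquad \mathbf H_i\mapsto h_i,\qquad \mathbf c\mapsto(2-2g)n+C^2,$$
$$t^k\mapsto-a_k\quad(k>0),\qquad t^{-k}\mapsto a_{-k}\quad(k\ge0).$$
*In particular, $-e_i,f_i,h_i$ satisfy the Chevalley–Serre relations of $\widehat{\mathfrak{sl}}_n$, and the $a_k$ give a commuting Heisenberg action with $[a_k^*,a_{-k}^*]=kn\kappa$.*

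**(c)** *$\mathbf M$ is the Verma module of lowest weight $\lambda$.*

The weight $(\lambda_i)$ is the one written $(2-2g)\rho+\alpha_0$ in [FK], because Riemann–Roch gives $\operatorname{ch}_2\mathcal E_p-\operatorname{ch}_2\mathcal E_{p-1}=\deg\mathcal L_p-C^2/2$.

The sign in $-e_i$ is omitted in [FK], where the relations are checked on the transposed operators. One sign is necessary: the definitions give $f_ie_i[\varnothing]=\lambda_i[\varnothing]$, so $[e_i,f_i]=-h_i$ on $[\varnothing]$. One may equally use $e_i,-f_i,h_i$.

## 2. Previous work and what is new

Parts (a) and (b) are the main result of Finkelberg and Kuznetsov [FK, §1.4, Theorems 3 and 5]. Numbering refers to the arXiv version. Theirs is the only proof I know for general $(S,C,\mathcal E)$.

Later work constructs actions on the cohomology or equivariant K-theory of moduli of parabolic sheaves on $\mathbb P^1\times\mathbb P^1$ [FGK, FFNR, Ne, Sh]. In K-theory, Neguț obtains the universal Verma module using shuffle algebras, and Shen obtains dual Verma modules using stable envelopes. These results concern different modules, on one particular surface.

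The present proof replaces the three long parts of [FK].

| Step | In [FK] | Here |
|---|---|---|
| Components | Every punctual stratum is built as a tower of affine fibrations, using two filtrations and obstruction theory (§3.2) | One perturbation $z+\varepsilon D$ shows that $\bigcup K_A$ is dense |
| Serre relations | Commutator tables and case-by-case expansions, with a separate computation for $n=2$ (§§6.2–6.5) | The identity (7) |
| Heisenberg relations | Embeddings $\widehat{\mathfrak{sl}}_n\to\widehat{\mathfrak{sl}}_{kn}$ and cancellation lemmas for partitions (§7) | The same identity, since $\Phi_k/k$ is a coefficient of $\operatorname{tr}\log X$ |

The cell decomposition and the semismallness theorem [FK, Theorems 1 and 2] are not needed, and are not reproved. Density also excludes components of smaller dimension, whereas [FK, §3.3] treats only those of top dimension. Part (c) is stated as likely in [FK, §1.5].

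The tools are classical, and what we need of them is proved below.

* Viewing parabolic sheaves as graded modules, and finite-length quotients as commuting matrices, is standard [B, Na, FR].
* Perturbing within a centralizer comes from proofs that the commuting variety is irreducible [MT, G]. For the analogue of (a) on Hilbert schemes, see [Na].
* Section 5 is the big-cell realization of a dual Verma module [F, §2], written in matrix coordinates. Finkelberg and Kuznetsov remark on the resemblance to this construction of Kostant, but do not use it.
* The description of the curve $Y$ and the degrees (3) follow [FK, §§4.3, 5.4].

## 3. The components: proof of (a)

We use the classical topology. For constructible sets it gives the same closures as the Zariski topology.

### Matrices

Choose coordinates $(z,\tau)$ on a small bidisc $U$ centred at a point of $C$, with $C=\{\tau=0\}$. Identify $\mathcal E_{p+n}$ with $\mathcal E_p$ by multiplication by $\tau$. The inclusions of the flag become an operator $y$ of degree one on $\bigoplus_{p\in I}\mathcal E_p$, with $y^n=\tau$.

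Let $s_p\in\mathcal E_p$ lift a generator of $\mathcal L_p$. The sections $s_p,ys_{p-1},\dots,y^{n-1}s_{p-n+1}$ generate the successive quotients of $\mathcal E_p/\tau\mathcal E_p$, so they form a basis of $\mathcal E_p$ if $U$ is small. Thus $\bigoplus_{p\in I}\mathcal E_p$ is the free graded module on the $s_p$ over the functions of $(z,y)$. Periodic subflags are its graded submodules.

Passing to the quotient, the points of $K_\alpha$ supported in $U$ are the isomorphism classes of quadruples $(V,y,z,v)$ such that:

* $V$ is $I$-graded of dimension $\alpha$, and $y$ is nilpotent of degree one;
* $z$ has degree zero, commutes with $y$, and has its eigenvalues in the disc $U\cap C$;
* the vectors $v_p\in V_p$, $p\in I$, generate $V$ under $y$ and $z$.

The local modules are the generalized eigenspaces of $z$. The same description applies to holomorphic families, and generation is an open condition. A flag with several points of support is the intersection of flags supported at one point each, and these deform independently.

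We will use the following semicontinuity.

**(S)** *Suppose that $M_\theta$ is a quotient of the local module $V(P)$ of $E$. For every flag close to $E$, the local modules near $P$ have total graded dimension $\dim V(P)$, and one of their segments contains $\theta$ (up to translation by $n$).*

Indeed, the dimension is locally constant. Some segment contains $[p,q]$ exactly when $y^{q-p}$ is nonzero in degree $p$, and this condition is open.

Taking $V(P)=M_\theta$ in (S) shows that **the pairwise disjoint sets $K_A$ are open in $K_\alpha$**. To prove (a), it remains to show that each is irreducible of dimension $|\alpha|$ and that their union is dense.

### Irreducibility

First let $A=\theta=[p,q]$. The set $K_\theta$ is Zariski locally closed: it is defined by the conditions that the support is one point and that $T_p\to T_q$ is nonzero.

On $V=M_\theta$ the operator $z$ is a polynomial in $y^n$. So $v$ generates exactly when $v_p,yv_p,\dots,y^{q-p}v_p$ is a basis. In this basis the remaining data are the vectors $zv_p\in V_p$ and $v_j\in V_j$ for $j\not\equiv p$. They are arbitrary, except that the coefficient of $v_p$ in $zv_p$, which is the eigenvalue of $z$, lies in $U\cap C$.

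Hence $K_\theta$ is $(U\cap C)\times\mathbb C^{|\theta|-1}$ over $U\cap C$. It is therefore a connected manifold, and so an irreducible variety, of dimension $|\theta|$.

For general $A$, consider the open subset of $\prod_rK_{\theta_r}$ where the supports are distinct. Intersection of flags maps it onto $K_A$ with finite fibres. So $K_A$ is constructible and irreducible of dimension $|\alpha|$.

### Density

We work at each point of the support separately. Given $(V,y,z,v)$, write $(V,y)=\bigoplus_{r=1}^mM_{\theta_r}$, and let $D$ act on the $r$-th summand by the scalar $r$. Then $D$ commutes with $y$, so
$$(V,\;y,\;z+\varepsilon D,\;v)$$
is a family of points of $K_\alpha$ for small $\varepsilon$.

The condition that $z+\varepsilon D$ have at least $m$ distinct eigenvalues is Zariski open in $\varepsilon$. It holds for large $\varepsilon$, hence for all but finitely many $\varepsilon$. For such $\varepsilon$ the generalized eigenspaces split $(V,y)$ into at least $m$ nonzero summands. By uniqueness of the Jordan form, these summands are isomorphic to $M_{\theta_1},\dots,M_{\theta_m}$. The perturbed flag therefore lies in $K_{\theta_1+\dots+\theta_m}$. This proves (a). ∎

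## 4. The matrix coefficients

### The operator $e_i$

Let $E'\in K_{A'}$. The flags $E\in K_\alpha$ containing $E'$ correspond to the lines of degree $i$, stable under $y$ and $z$, in one of the local modules of $E'$. The only $y$-stable line in $M_{[p,q]}$ is $\ker y$. It is $z$-stable, has degree $q$, and has quotient $M_{[p,q-1]}$.

So there is one $E$ for each segment of $A'$ ending at $i$. It lies in $K_A$, where $A$ is obtained by shortening that segment. It lies on no other component, because $K_A$ is open. Therefore
$$e_i^*\ \text{ is the derivation }\ x_{[p,q]}\mapsto\delta_{q,i}\,x_{[p,q-1]}. \tag{2}$$

### The operator $f_i$

Let $E\in K_A$ have the segment $\theta_r$ at the point $P_r$. Let $B_j$ be the sum of the points $P_r$ for which $\theta_r$ begins at $j$, and put $b_j=\deg B_j$.

A point of $Y$ is a subsheaf $E_{i-1}\subset E_i'\subset E_i$ of colength one. Thus $Y$ is the space of length-one quotients of the $\mathcal O_C$-module $Q=E_i/E_{i-1}$, and $L$ is the tautological quotient. The snake lemma gives
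$$0\to\ker(T_{i-1}\to T_i)\to Q\to\mathcal L_i\to\operatorname{coker}(T_{i-1}\to T_i)\to0,$$
and hence
$$Q\cong\mathcal L_i(-B_i)\ \oplus\bigoplus_{\theta_r\text{ ends at }i-1}\mathbb C_{P_r},$$
where $\mathbb C_P$ is the skyscraper sheaf of length one. The same sequence for $i+1$ gives $\mathcal F=\mathcal L_{i+1}(-B_{i+1})$.

So $Y$ is the union of the following curves:

* a section $C_0\cong C$, formed by the quotients that kill the torsion of $Q$;
* a projective line $C_r$ over $P_r$, for each $\theta_r$ ending at $i-1$.

We have $L|_{C_0}=\mathcal L_i(-B_i)$ and $L|_{C_r}=\mathcal O(1)$. Consequently
$$\int_{C_0}\omega=\lambda_i+b_i-b_{i+1},\qquad \int_{C_r}\omega=-1. \tag{3}$$

Let $\tilde P_r$ be the point of $C_0$ over $P_r$. For $\theta=[p,q]$ put $\theta\star i=[p,q+1]$ if $q\equiv i-1$, and $i\star\theta=[p-1,q]$ if $p\equiv i+1$.

**Lemma 1.** *The nonempty intersections $Y\cap\overline K_{A'}$ are the following, where $\theta$ is a segment of $A$.*

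| $A'$ | $Y\cap\overline K_{A'}$ |
|---|---|
| $A+i$ | $C_0$ |
| $A-\theta+(\theta\star i)$ | the union of the $C_r$ with $\theta_r=\theta$ |
| $A-\theta+(i\star\theta)$ | the set of the $\tilde P_r$ with $\theta_r=\theta$ |

*Proof.* The listed multisegments are distinct, since $n\ge2$ implies $\theta\star i\ne i\star\theta$. We first show that each listed set lies in $\overline K_{A'}$.

*First row.* The points of $C_0$ other than the $\tilde P_r$ lie in $K_{A+i}$. Take the closure.

*Second row.* Let $E'\in Y$ lie over $P_r$, and write $\theta=\theta_r$. Let $V'$ be the local module of $E'$ at $P_r$, and let $w\in V'_i$ span $E_i/E_i'$. Then $V'/\mathbb Cw=M_\theta$. The torsion of $Q$ is $(E_i\cap\mathcal E_{i-1})/E_{i-1}$, so
$$E'\notin C_0\iff E_i\cap\mathcal E_{i-1}\not\subset E_i'\iff E_i\subset E_i'+\mathcal E_{i-1}\iff w\in yV'.$$
If $E'\in C_r\setminus C_0$, it follows that $V'/yV'$ is one-dimensional. Hence $V'=M_{\theta\star i}$. Again take the closure.

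*Third row.* Let $E'=\tilde P_r$, and suppose $\theta$ begins at $i+1$. Now $w\notin yV'$. A graded hyperplane containing $yV'$ but not $w$ gives a $y$-stable splitting $V'=M_\theta\oplus\mathbb Cw$. Let $u$ be a homogeneous generator of $M_\theta$. Its degree $i+1$ differs from that of $w$, so $zu=\phi(y^n)u$ for some polynomial $\phi$.

In coordinates centred at $P_r$ the operator $z$ is nilpotent, so $\phi(0)=0$ and $zw=0$. Thus $z=\phi(y^n)$ on all of $V'$. Keep $v$ fixed and deform by
$$y_\varepsilon|_{M_\theta}=y,\qquad y_\varepsilon w=\varepsilon u,\qquad z_\varepsilon=\phi(y_\varepsilon^n).$$
For small $\varepsilon\ne0$ the local module is $M_{i\star\theta}$, as required.

*There are no other incidences.* We have seen that each point of $Y$ other than the $\tilde P_r$ lies in one of the open sets $K_{A'}$. It therefore lies on only one component. By (S), a component through $\tilde P_r$ has label $A-\theta_r+B$, where $B$ has dimension $\dim\theta_r+i$ and has a segment containing $\theta_r$. So $B$ is $\theta_r+i$, $\theta_r\star i$ or $i\star\theta_r$. All three cases are in the table. ∎

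By Lemma 1 and (3),
$$f_i^*x^A=(\lambda_i+b_i-b_{i+1})\,x_ix^A-\sum_{\theta_r\text{ ends at }i-1}\frac{x_{\theta_r\star i}}{x_{\theta_r}}x^A+\sum_{\theta_r\text{ begins at }i+1}\frac{x_{i\star\theta_r}}{x_{\theta_r}}x^A .$$
Equivalently, $f_i^*-\lambda_ix_i$ is the derivation
$$x_{[p,q]}\mapsto\delta_{p,i+1}\,x_{[p-1,q]}-\delta_{q,i-1}\,x_{[p,q+1]}+(\delta_{p,i}-\delta_{p,i+1})\,x_i\,x_{[p,q]}. \tag{4}$$

## 5. The action: proof of (b) and (c)

Arrange the variables in the periodic upper unitriangular matrix
$$X_{p,q+1}=x_{[p,q]}.$$
It is an invertible $n\times n$ matrix over $\mathbf N[[t]]$. Let derivations of $\mathbf N$ act on matrices entrywise. The derivations $e_i^*$, $a_k^*$ ($k>0$) and $f_i^*-\lambda_ix_i$ then send $X$, respectively, to
$$X\mathbf E_i,\qquad Xt^k,\qquad \mathbf F_iX-X\mathbf F_i+x_iH_iX. \tag{5}$$
Indeed, the $(p,q+1)$ entries of these matrices are given by (2), the definition of $a_k^*$, and (4). We now construct a representation that contains all these operators.

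### One formula for the whole algebra

Let $\mathfrak g=\mathfrak{gl}_n(\mathbf N((t)))\oplus\mathbf N\mathbf c$, with the bracket (1). Let $\mathfrak g_+$ consist of the strictly upper triangular matrices, and let $\mathfrak g_-$ be the lower triangular matrices plus $\mathbf N\mathbf c$. These are complementary subalgebras. Write $\xi=\xi_++\xi_-$ accordingly.

Extend $\lambda$ to an $\mathbf N$-linear map $\mathfrak g\to\mathbf N$ that vanishes on matrices with zero diagonal. The residue in (1) vanishes on each of the two subalgebras, so $\lambda$ kills both $\mathfrak g_+$ and $[\mathfrak g_-,\mathfrak g_-]$.

Put $J=X^{-1}\dot X$. Define a linear map $\widehat{\mathfrak{gl}}_n\to\mathfrak g$, $\xi\mapsto\tilde\xi$, by $\tilde{\mathbf c}=\mathbf c$ and, for a matrix $\xi$,
$$\tilde\xi=X\xi X^{-1}+\operatorname{Res}\operatorname{tr}(J\xi)\,\mathbf c .$$
The matrix $\tilde\xi_+X$ is periodic and strictly upper triangular. So there is a unique derivation $D_\xi$ of $\mathbf N$ with $D_\xi X=\tilde\xi_+X$. Put
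$$\pi(\xi)=D_\xi-\lambda(\tilde\xi).$$

**Lemma 2.** *$\pi$ is a representation of $\widehat{\mathfrak{gl}}_n$ on $\mathbf N$.*

*Proof.* We claim that
$$\widetilde{[\xi,\eta]}=[\tilde\xi,\tilde\eta],\qquad D_\xi\tilde\eta=[\tilde\xi_+,\tilde\eta]. \tag{6}$$
We may assume that $\xi$ and $\eta$ are matrices. The matrix parts of (6) are immediate. The central part of the first identity follows from
$$\tfrac{d}{dt}(X\xi X^{-1})=X(\dot\xi+J\xi-\xi J)X^{-1},\qquad \operatorname{tr}\big((J\xi-\xi J)\eta\big)=\operatorname{tr}\big(J(\xi\eta-\eta\xi)\big).$$
For the second, put $u=\tilde\xi_+$. From $D_\xi X=uX$ we get $D_\xi J=X^{-1}\dot uX$. Hence $D_\xi\operatorname{tr}(J\eta)=\operatorname{tr}(\dot u\,X\eta X^{-1})$, as required.

By (6) and bilinearity,
$$D_\xi\tilde\eta-D_\eta\tilde\xi=[\tilde\xi_+,\tilde\eta]+[\tilde\xi,\tilde\eta_+]=\widetilde{[\xi,\eta]}+[\tilde\xi_+,\tilde\eta_+]-[\tilde\xi_-,\tilde\eta_-]. \tag{7}$$
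The $\mathfrak g_+$-component of (7) gives
$$[D_\xi,D_\eta]X=\big(D_\xi\tilde\eta_+-D_\eta\tilde\xi_+-[\tilde\xi_+,\tilde\eta_+]\big)X=D_{[\xi,\eta]}X.$$
Applying $\lambda$ to (7) gives
$$D_\xi\lambda(\tilde\eta)-D_\eta\lambda(\tilde\xi)=\lambda\big(\widetilde{[\xi,\eta]}\big).$$
These are the first-order and zeroth-order parts of $[\pi(\xi),\pi(\eta)]=\pi([\xi,\eta])$. ∎

### Proof of (b)

We evaluate $\pi$ on generators. Note that $J$ contains no negative powers of $t$.

**Upper triangular elements.** If $\xi$ is strictly upper triangular, then $\tilde\xi=X\xi X^{-1}\in\mathfrak g_+$. So $\pi(\xi)$ is the derivation $X\mapsto X\xi$. By (5), $\pi(\mathbf E_i)=e_i^*$ and $\pi(t^k)=a_k^*$ for $k>0$.

**Diagonal elements.** Clearly $\pi(\mathbf c)=\pi(1)=-\kappa$. For $\xi=\mathbf H_i$ we have $\tilde\xi_-=\mathbf H_i$, so $D_\xi X=XH_i-H_iX$. Thus $D_\xi$ multiplies $x_{[p,q]}$ by
$$(H_i)_{q+1,q+1}-(H_i)_{pp}=-\sum_{j=p}^q(2\delta_{j,i}-\delta_{j,i-1}-\delta_{j,i+1}).$$
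Hence $\pi(\mathbf H_i)=-h_i^*$.

**The element $\xi=\mathbf F_i$.** We have $X=1+\sum_jx_j\mathbf E_j+(\text{higher diagonals})$. So the lower triangular part of $X\mathbf F_iX^{-1}$ is $\mathbf F_i+x_iH_i$.

The residue of $\operatorname{tr}(J\mathbf F_i)$ is zero for $i\ne0$. The element $\mathbf F_0$ is $t^{-1}$ times the matrix unit in position $(1,n)$. Since $X(0)$ is upper unitriangular, the residue for $i=0$ is $J(0)_{n1}=\dot X(0)_{n1}=x_0$.

In all cases $\tilde\xi_-=\mathbf F_i+x_i\mathbf H_i$, and therefore
$$\lambda(\tilde\xi)=\lambda_ix_i,\qquad D_\xi X=X\mathbf F_i-\mathbf F_iX-x_iH_iX.$$
By (5), $\pi(\mathbf F_i)=-f_i^*$.

**The element $\xi=t^{-k}$, $k>0$.** It commutes with $X$, so $D_\xi=0$ and $\pi(\xi)=-\kappa\operatorname{Res}(t^{-k}\operatorname{tr}J)$. By cyclicity of the trace,
$$\operatorname{tr}J=\frac d{dt}\operatorname{tr}\log X=\frac d{dt}\sum_{m\ge1}\frac{(-1)^{m+1}}m\operatorname{tr}(X-1)^m .$$
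Hence
$$\operatorname{Res}(t^{-k}\operatorname{tr}J)=\sum_{m\ge1}\frac{(-1)^{m+1}}m\;k\!\!\sum_{\substack{1\le p_0\le n\\ p_0<p_1<\dots<p_m=p_0+kn}}\!\!X_{p_0p_1}\cdots X_{p_{m-1}p_m}.$$
Absorb the factor $k$ by letting $p_0$ run from $1$ to $kn$. The inner sum then counts each cutting of $\mathbb Z/kn$ into $m$ arcs exactly $m$ times, once for each choice of first cut. So the residue is $\Phi_k$, and $\pi(t^{-k})=-a_{-k}^*$.

The elements just considered generate $\widehat{\mathfrak{gl}}_n$. Their operators are transposes of operators on $\mathbf M$, so the dual representation, given by minus the transpose of $\pi$, preserves $\mathbf M\subset\mathbf N^*$. It acts there as stated in (b). ∎

### Proof of (c)

The vector $[\varnothing]$ is evaluation at $X=1$, where $\tilde\xi=\xi$. So $\mathbf c$ and the lower triangular matrices act on it through $\lambda$. This gives a homomorphism from the Verma module of lowest weight $\lambda$ to $\mathbf M$.

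For $\theta=[p,q]$ let $\mathbf E_\theta$ be the periodic matrix unit in position $(p,q+1)$. The derivation $\pi(\mathbf E_\theta):X\mapsto X\mathbf E_\theta$ lowers degree by $\dim\theta$. It sends $x_\theta$ to $1$ and kills every other $x_\eta$ with $|\eta|\le|\theta|$.

Given a nonconstant $G\in\mathbf N$, choose a longest $\theta$ such that $x_\theta$ occurs in $G$. Then $\pi(\mathbf E_\theta)G=\partial G/\partial x_\theta\ne0$. Dually,
$$\mathbf M_\alpha=\sum_\theta\mathbf E_\theta\,\mathbf M_{\alpha-\dim\theta}\qquad(\alpha\neq0).$$
By induction on $|\alpha|$, the homomorphism is surjective.

The $\mathbf E_\theta$ form a basis of the strictly upper triangular subalgebra of $\widehat{\mathfrak{gl}}_n$. By the Poincaré–Birkhoff–Witt theorem, the degree $\alpha$ part of the Verma module has a basis indexed by the multisegments of dimension $\alpha$. So does $\mathbf M_\alpha$, and the homomorphism is an isomorphism. ∎

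### Remark on the definition of $f_i$

In [FK] the class $\omega$, there called $\xi_\alpha^i$, is defined on the whole correspondence $\mathfrak E=\{E'\subset E\}\subset K_\alpha\times K_{\alpha+i}$. By generic flatness, its restriction to a general fibre $Y$ is the class used here.

Also, [FK] chooses between integrating and counting according to whether $\mathfrak E\cap(\overline K_A\times\overline K_{A'})$ has dimension $|\alpha|+1$. This agrees with our rule even if components not dominating $\overline K_A$ are taken into account. To see this, apply the density argument of §3 to $E'$, choosing the Jordan decomposition so that the line $E/E'\subset\ker y$ lies in one summand. The perturbation preserves this line, so it deforms the pair $(E,E')$. It follows that the pairs with $E\in\bigcup_BK_B$ are dense in $\mathfrak E$. The fibres over these $E$ are curves. Hence $\dim\mathfrak E=|\alpha|+1$, and every irreducible subvariety of that dimension dominates some $\overline K_B$.
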